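\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Graph}{\mathcal G}
\newcommand{\mG}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Accumulation sets in Pleijel's theorem for quantum graphs]{The accumulation sets in Pleijel's nodal domain theorem for quantum graphs}
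\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu_n$ be the number of nodal domains of the $n$-th eigenfunction of a Schr\"odinger operator on a compact metric graph. Hofmann, Kennedy, Mugnolo and Pl\"umer proved that each accumulation point of $\nu_n/n$ is the relative length of a set of edges. For $L^1$-potentials and $\delta$-type vertex conditions we determine exactly which sets of accumulation points occur. On an arbitrary metric graph the answer is a Diophantine condition on the edge lengths. For typical lengths it becomes purely combinatorial, but measure and category give different answers. For Baire generic lengths, every subgraph without new leaves can contribute an accumulation point. For Lebesgue almost all lengths, precisely the subgraphs on a short explicit list can. In particular, for almost all lengths, $\nu_n/n\to1$ holds for all potentials, couplings and eigenbases at once if and only if the graph has no loops, parallel edges or cut vertices.
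\end{abstract}

\maketitle

\section{Introduction}

The \emph{nodal domains} of a real eigenfunction $\psi$ are the connected components of $\{\psi\neq0\}$. Write $\nu_n$ for their number when $\psi$ is the $n$-th eigenfunction. On an interval $\nu_n=n$, by Sturm's theorem. In higher dimensions Courant's inequality $\nu_n\le n$ survives, but Pleijel \cite{Ple56} showed that $\limsup\nu_n/n<1$ for the Dirichlet Laplacian on a planar domain.

On a compact metric graph $\Graph$ one has $\nu_n=n+O(1)$ as long as the eigenvalues are simple and the eigenfunctions do not vanish at vertices \cite{GSW04,Ber08}. In general an eigenfunction can vanish on entire edges. Hofmann, Kennedy, Mugnolo and Pl\"umer \cite[Theorem~3.3]{HKMP} proved, for a large class of Schr\"odinger operators and any eigenbasis, that the set of accumulation points of $\nu_n/n$ satisfies
\begin{equation}\label{eq:HKMP}
 \acc\Big\{\frac{\nu_n}{n}\Big\}\subset\Big\{\frac{|S|}{|\Graph|}: S\text{ is a non-empty set of edges}\Big\},
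\end{equation}
where $|\cdot|$ denotes total length. They also conjectured that for the Laplacian with natural conditions the value $1$ is attained in a suitable eigenbasis.

Two kinds of information on the left-hand side of \eqref{eq:HKMP} are available. Pl\"umer and T\"aufer \cite{PT21} and Kurasov \cite{Kur21} showed that it contains $1$ for the Laplacian on trees and on graphs with a Dirichlet vertex; \cite{PT21} also allows $\delta$-couplings and edgewise constant potentials. On the other hand, for the Laplacian with generic edge lengths, loops are the only proper subgraphs which support eigenfunctions. This is due to Berkolaiko and Liu \cite{BL17} in the sense of category, and to Alon \cite{Alo22} in the sense of measure; see \cite{ABB18} for a version in terms of density. In these genericity theorems the operator is fixed before the lengths are chosen.

Our aim is to replace \eqref{eq:HKMP} by an exact description: given the metric graph, we find all sets which arise as $\acc\{\nu_n/n\}$ for some potential and some eigenbasis. A potential changes the phase of a wave of frequency $k$ by $O(1/k)$, so the answer depends on how well the edge lengths can be approximated at that scale.

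The results are arranged as follows. Section~\ref{sec:setting} fixes the notation. In Section~\ref{sec:general} we prove Theorem~\ref{thm:general}, which holds for arbitrary edge lengths: the accumulation sets are exactly the sets which contain $1$ and consist of relative lengths of \emph{resonant} subgraphs, resonance being a Diophantine condition. In Section~\ref{sec:typical} we evaluate this condition. Theorem~\ref{thm:typical} gives, for every combinatorial graph, the complete list of accumulation sets for a residual set of lengths, and a different complete list for almost all lengths. In both cases the exceptional set of lengths is independent of the operator. Corollary~\ref{cor:limit} identifies the graphs on which, for almost all lengths, no potential can destroy the asymptotics $\nu_n\sim n$.

The hardest step is an estimate for the measure of the almost resonant phases, which we prove in Appendix~\ref{app:measure}. The codimension of related sets of exactly resonant phases was studied by Colin de Verdi\`ere and Truc \cite{CT18}. Codimension alone does not decide our problem, because a potential perturbs amplitudes as well as phases. Appendix~\ref{app:target} contains an auxiliary result on metric Diophantine approximation.

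We treat real potentials of either sign, with $\delta$-couplings and Dirichlet conditions. The weighted and non-local vertex conditions and the $p$-Laplacian, which also appear in \cite{HKMP}, are not considered. Nor do we claim to compute the accumulation set of each individual operator.

\section{General setting}\label{sec:setting}

Let $\Graph$ be a compact connected metric graph with underlying graph $\mG=(V,E)$ and length vector $\ell\in\R_+^E$. Loops and parallel edges are allowed. A \emph{leaf} is a vertex of degree one, and a \emph{digon} is a pair of edges joining the same two distinct vertices. We identify $S\subset E$ with the corresponding closed subgraph and write $\partial S$ for the set of vertices incident to both $S$ and $E\setminus S$.

We fix a possibly empty set $V_0$ of leaves. For real $q\in L^1(\Graph)$ and $\alpha\in\R^{V\setminus V_0}$, let $A(q,\alpha)$ be the self-adjoint operator associated with the form
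\[
 a(f)=\int_\Graph\big(|f'|^2+q|f|^2\big)+\sum_{v\notin V_0}\alpha_v|f(v)|^2,\qquad f\in H^1(\Graph),\quad f|_{V_0}=0;
\]
see \cite{BK13}. The case $\alpha=0$ is that of natural conditions. An \emph{eigenbasis} is a real orthonormal basis $(\psi_n)$ of eigenfunctions with non-decreasing eigenvalues $\lambda_n$; for large $n$ we put $k_n=\sqrt{\lambda_n}$. The \emph{support} of an eigenfunction, or of an eigenspace, is the set of edges on which it does not vanish identically. A set $S$ is \emph{recurrent} for an eigenbasis if $\supp\psi_n=S$ for infinitely many $n$.

Each edge has two ends. If $h$ is one of them, $h'$ denotes the other. We put $\T=\R/2\pi\Z$.

\begin{definition}
A \emph{trace} with couplings $\beta\in(\R\cup\{\infty\})^V$ consists of real numbers $x_v$ and $y_h$, indexed by the vertices and the ends, such that $\sum_{h\text{ at }v}y_h=\beta_vx_v$ for all $v$. For $\beta_v=\infty$ this means $x_v=0$, and $\beta_v=\infty$ is always understood on $V_0$. For an end $h$ at $v$ we write $F_h=x_v-iy_h$. The trace has \emph{support} $S\ne\emptyset$ if $F_h\ne0$ precisely at the ends of the edges in $S$. Its \emph{defect} at $\theta\in\T^E$ is then
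\[
 \max\Big\{\frac{|\overline{F_{h'}}-e^{i\theta_e}F_h|}{|F_h|}: e\in S,\ h\text{ an end of }e\Big\}.
\]
We let $\Delta_S^\beta(\theta)\in[0,\infty]$ be the infimum of the defect over all traces with couplings $\beta$ and support $S$, and put $\Delta_S=\Delta_S^0$.
\end{definition}

When finite, $\Delta_S^\beta$ is $1$-Lipschitz for the maximum norm. An eigenfunction $f$ of $A(q,\alpha)$ with eigenvalue $k^2>0$ has a trace with couplings $\alpha/k$: here $x_v=f(v)$, and $ky_h$ is the derivative at $h$ pointing into the edge. If $q=0$, its defect at $k\ell$ is zero. For later use we note that, if $h$ is at $v$ and $h'$ is at $w$, the equation $\overline{F_{h'}}=e^{i\theta_e}F_h$ reads
\begin{equation}\label{eq:edge}
 x_w=x_v\cos\theta_e+y_h\sin\theta_e,\qquad y_{h'}=x_v\sin\theta_e-y_h\cos\theta_e .
\end{equation}

Now let $u\ne0$ be a real solution of $-u''+qu=k^2u$ on $e=[0,\ell_e]$ and put $F=u-iu'/k$. Then $G(t)=e^{-ikt}F(t)$ solves $G'=-\frac{iq}{2k}(G+e^{-2ikt}\overline G)$. Iterating the integral equation gives $F(t)=e^{ikt}F(0)(1+O(1/k))$ and
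\begin{equation}\label{eq:asymp}
 \exp\Big(-ik\ell_e+\frac{i}{2k}\int_eq\Big)F(\ell_e)=F(0)-\frac{i\,\overline{F(0)}}{2k}\int_0^{\ell_e}q(t)e^{-2ikt}\,dt+O\Big(\frac{|F(0)|}{k^2}\Big),
\end{equation}
uniformly for $q$ in bounded subsets of $L^1$. In particular, the $\psi_n$ are uniformly bounded. The next lemma is essentially \cite[Proposition~3.4 and Lemma~3.6]{HKMP}, where $q\ge0$.

\begin{lemma}\label{lem:count}
For every eigenbasis, $n=k_n|\Graph|/\pi+O(1)$ and $\nu_n=n|\supp\psi_n|/|\Graph|+O(1)$. Hence
\[
 \acc\{\nu_n/n\}=\{|S|/|\Graph|:S\text{ is recurrent}\}.
\]
\end{lemma}

\begin{proof}
The Pr\"ufer angle $\phi=\arg F$ satisfies $\phi'=k-\frac qk\cos^2\phi$, so $u$ has $k\ell_e/\pi+O(1)$ zeros. Thus $\nu_n=k_n|\supp\psi_n|/\pi+O(1)$. By Sturm's theorem, the Dirichlet problem on $e$ has $k\ell_e/\pi+O(1)$ eigenvalues below $k^2$. Dirichlet conditions at all vertices restrict the form to a subspace of finite codimension, which gives the formula for $n$.
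\end{proof}

\section{The accumulation sets for Schr\"odinger operators on metric graphs}\label{sec:general}

In this section the edge lengths are arbitrary.

\begin{assumption}\label{ass:general}
We fix $\Graph$, $V_0$ and $\alpha$ as in Section~\ref{sec:setting}, and a vector $c\in\R^E$. By $Q_c$ we denote the set of real $q\in L^1(\Graph)$ with $\int_eq=c_e$ for all $e\in E$.
\end{assumption}

\begin{definition}
A non-empty set $S\subset E$ is \emph{resonant} if
\[
 \liminf_{k\to\infty}\;k\,\Delta_S^{\alpha/k}\Big(k\ell-\frac{c}{2k}\Big)=0 .
\]
The family of resonant sets is denoted by $\mathcal R=\mathcal R(\ell,\alpha,c)$.
\end{definition}

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:general}, a family $\mathcal F$ of subsets of $E$ is the family of recurrent sets of an eigenbasis of $A(q,\alpha)$ for some $q\in Q_c$ if and only if
\[
 E\in\mathcal F\subset\mathcal R .
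\]
In this case $q$ can be chosen continuous on each closed edge and arbitrarily close to $c_e/\ell_e$ there in the uniform norm. Consequently, the sets $\acc\{\nu_n/n\}$ which occur for $q\in Q_c$ are exactly the sets $\mathcal A$ with
\[
 1\in\mathcal A\subset\{|S|/|\Graph|:S\in\mathcal R\}.
\]
\end{theorem}

The proof rests on three lemmata, which are proved in Subsection~\ref{sec:proofs3}. The first applies the recurrence idea of \cite{PT21,Kur21} to a quasimode.

\begin{lemma}[Full support]\label{lem:full}
The set $E$ is recurrent for every eigenbasis.
\end{lemma}

The other two serve to construct $q$. They use the classical fact that the gradients of spectral data with respect to the potential are products of solutions; cf.\ \cite{PoT87}. Let $X$ be the real Banach space $\bigoplus_eC[0,\ell_e]$, let $X_0$ be any open ball in $X$ centred at $(c_e/\ell_e)_e$, and put $\Lambda=\sup_{X_0}\|q\|_\infty$. A \emph{prescription} $\Pi$ is a finite list of pairs $(\omega_j,F^j)$, where the numbers $\omega_j>\sqrt\Lambda$ are distinct and $F^j$ is a trace with couplings $\alpha/\omega_j$ and support $S_j$. Let $M(\Pi)$ be the set of all $q\in X_0\cap Q_c$ such that
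\begin{enumerate}[(i)]
\item for each $j$, $A(q,\alpha)$ has an eigenfunction $u_j$ with eigenvalue $\omega_j^2$ and trace $F^j$;
\item on each edge $e$, the functions $1$, $u_j^2$, $u_j\tilde u_j$, taken over all $j$ with $e\in S_j$, are linearly independent. Here $\tilde u_j$ is a second, independent solution of the equation for $u_j$ on $e$.
\end{enumerate}
Let $\mathcal N_e$ be the span of the functions in (ii). On the edge $e$ we have prescribed $\int_eq$ and the terminal Cauchy data of finitely many solutions with given initial data. Write these equations as $\Phi_e(q|_e)=0$. By variation of constants, the gradients of the components of $\Phi_e$ span $\mathcal N_e$, so (ii) says that $\Phi_e$ is a submersion. Hence $M(\Pi)$ is a locally closed smooth submanifold of $X$, and it is a product over the edges. Its tangent space consists of all $\dot q$ with $\dot q|_e\perp\mathcal N_e$ for every $e$.

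\begin{lemma}[Adding an eigenfunction]\label{lem:add}
Let $U\subset M(\Pi)$ be non-empty and relatively open, and let $S\in\mathcal R$. Then $\Pi$ can be extended by a pair $(\omega,F)$, with $\omega$ arbitrarily large and $F$ of support $S$, to a prescription $\Pi'$ such that $U\cap M(\Pi')\ne\emptyset$.
\end{lemma}

\begin{lemma}[Excluding other supports]\label{lem:clean}
Suppose that $\lambda_n>\Lambda$ on $X_0$. Every non-empty relatively open $U\subset M(\Pi)$ has a non-empty relatively open subset on which the eigenspace of $\lambda_n$ has support $S_j$ if $\lambda_n=\omega_j^2$ for some $j$, and support $E$ otherwise.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:asymp} and the Riemann--Lebesgue lemma, the trace of $\psi_n$ has defect $o(1/k_n)$ at $k_n\ell-c/(2k_n)$. So recurrent sets are resonant, and Lemma~\ref{lem:full} completes the proof of necessity.

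Conversely, let $S_1,S_2,\dots$ list each member of $\mathcal F$ infinitely often, and choose $n_0$ with $\lambda_{n_0}>\Lambda$ on $X_0$. Start from the empty prescription $\Pi_0$ and $U_0=M(\Pi_0)$. At step $j$, apply Lemma~\ref{lem:add} to $U_{j-1}$ and $S_j$, with $\omega_j^2>\sup_{X_0}\lambda_{n_0+j}$, and call the new prescription $\Pi_j$. Then apply Lemma~\ref{lem:clean} with $n=n_0+j$. We obtain a non-empty relatively open set $U_j\subset M(\Pi_j)$ on which the conclusion of that lemma holds. After shrinking it, $U_j$ has diameter less than $1/j$ and its closure in $X$ lies in $U_{j-1}$.

The sets $U_j$ have a common point $q$. For this potential, the eigenspace of $\omega_j^2$ has support $S_j$, and every other eigenspace of index greater than $n_0$ has support $E$. In an eigenspace with support $S$, the functions vanishing on a given edge of $S$ form a proper subspace. A generic orthonormal basis of that eigenspace therefore consists of functions with support $S$. This gives an eigenbasis whose recurrent sets are the members of $\mathcal F$. The last assertion follows from Lemma~\ref{lem:count}.
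\end{proof}

\subsection{Proofs of the lemmata}\label{sec:proofs3}

In this subsection $h$ denotes the initial end of the edge $e$.

\begin{proof}[Proof of Lemma~\ref{lem:full}]
If $V_0\neq\emptyset$, let $k_0^2$ be the lowest eigenvalue of $A(0,0)$ and let $F^0$ be the trace of its ground state. This eigenvalue is simple and $F^0$ has support $E$. If $V_0=\emptyset$, let $k_0=0$ and $F^0\equiv1$. In either case, a trace $F$ with zero couplings has support $E$ whenever
\begin{equation}\label{eq:overlap}
 \overline{F_{h'}}=e^{ik_0\ell_e}F_h\ \text{ for all }e,\qquad \sum_e\ell_e\re\big(F_h\overline{F^0_h}\big)\neq0 .
\end{equation}
Indeed, in the first case $F$ is a non-zero multiple of $F^0$, and in the second all $x_v$ are equal and non-zero.

By Dirichlet's approximation theorem there are a sequence $\kappa\to\infty$ and numbers $\kappa_e=\kappa+o(1)$ with $\kappa_e\ell_e\equiv k_0\ell_e$ modulo $2\pi$. Put $\varphi(t)=\re(F_h^0e^{i\kappa_et})$ on $e$. This function lies in the form domain, its $L^2$-norm is bounded below, and its derivatives sum to $o(1)$ at each vertex outside $V_0$. Integrating by parts in $a(\psi_n,\varphi)$ gives $(\lambda_n-\kappa^2)\langle\psi_n,\varphi\rangle=o(\kappa)$, uniformly in $n$.

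By Lemma~\ref{lem:count}, intervals of unit length contain boundedly many $k_n$. Hence, for each $\eta>0$, the part of $\varphi$ outside the spectral window $|k_n-\kappa|\le\eta$ tends to zero. It follows that there are indices $n=n(\kappa)$ with $k_n-\kappa\to0$ and $|\langle\psi_n,\varphi\rangle|$ bounded below. Along a subsequence, the traces of these $\psi_n$ converge to a trace satisfying \eqref{eq:overlap}. So they eventually have support $E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Since $S$ is resonant, there are a sequence $k\to\infty$ and traces with couplings $\alpha/k$ and support $S$ such that
\[
 \overline{F_{h'}}=(1+\zeta_e)\,e^{i(k\ell_e-c_e/(2k))}F_h,\qquad \zeta_e=o(1/k),\qquad e\in S .
\]
Fix $q^0\in U$. We leave it unchanged outside $S$ and treat each $e\in S$ separately. Choose $b_1,\dots,b_N\in C[0,\ell_e]$ which $D\Phi_e(q^0)$ maps to the standard basis. For $(s,z)\in\R^N\times\mathbb C$ put
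\[
 q=q^0+\sum_is_ib_i+\frac2{\ell_e}\re\big(ze^{2ikt}\big).
\]
Let $u$ be the solution for this potential at energy $k^2$ with $F(0)=F_h$, and set
\[
 \Psi=\frac{2ik}{\overline{F_h}}\Big(\exp\Big(-ik\ell_e+\frac i{2k}\int_eq\Big)F(\ell_e)-(1+\zeta_e)F_h\Big).
\]
By Taylor's formula, \eqref{eq:asymp} and the Riemann--Lebesgue lemma,
\[
 (\Phi_e(q),\Psi)=(s,z)+O(r^2)+o(1)\qquad(k\to\infty),
\]
uniformly for $|(s,z)|\le r\le1$. By Brouwer's theorem this map has a zero for large $k$, and the zero can be chosen to tend to $0$ as $k\to\infty$. There the old equations hold, $F(\ell_e)=\overline{F_{h'}}$, and $q\to q^0$ uniformly.

It remains to check (ii). With a suitable normalisation, $u=\cos(kt+\phi)+o(1)$ and $\tilde u=\sin(kt+\phi)+o(1)$. The old functions in (ii), which include $1$, converge to those at $q^0$. The functions $2u^2-1$ and $2u\tilde u$ have norms bounded below and are asymptotically orthogonal to the old ones and to each other. So (ii) holds for large $k$, and we take $\omega=k$.
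\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Write $\lambda=\lambda_n$. By semicontinuity we may shrink $U$ so that $\lambda$ has constant multiplicity. Then $\lambda$ and its eigenprojection depend smoothly on $q\in U$, and $\dot\lambda=\int\dot qf^2$ for every normalised eigenfunction $f$ and every tangent vector $\dot q$. Shrinking $U$ further, we may assume that the support $T$ of the eigenspace is constant, and that $\lambda$ either equals some $\omega_j^2$ identically or avoids all of them.

Call $q$ \emph{flat} if it is constant near the initial point of each edge. Flat potentials are dense in $M(\Pi)$. Indeed, we can flatten $q$ by a uniformly small change, and then restore the equations $\Phi_e=0$ by the implicit function theorem, using finitely many fixed functions which vanish near the initial points. At a flat potential the following holds.
\begin{quote}
$(*)$ If $f,g$ are non-zero real solutions on $e$ at energy $\lambda$, and $\lambda\ne\omega_j^2$ whenever $e\in S_j$, then $\int\dot qfg\ne0$ for some tangent vector $\dot q$ supported on $e$.
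\end{quote}
To see this, note that near the initial point $fg$ is a constant plus a non-zero sinusoid of frequency $2\sqrt{\lambda-q}$. This frequency does not occur in $\mathcal N_e$, so $fg\notin\mathcal N_e$.

If $\lambda\equiv\omega_j^2$, then $\dot\lambda=0$. So $(*)$ with $g=f$ shows that all eigenfunctions vanish outside $S_j$, and hence $T=S_j$.

Now let $\lambda$ avoid all $\omega_j^2$, and suppose that $T\ne E$. By $(*)$ we can move $\lambda$ by changing $q$ on $T$ only. After shrinking $U$, we may therefore assume that $\lambda$ is not an eigenvalue of the operator on $E\setminus T$ with Dirichlet conditions on $\partial T$. Choose a flat $q\in U$, an eigenfunction $f$ with support $T$, and $v\in\partial T$. All eigenfunctions vanish at $v$. Hence there is a function $g\ne0$ in the form domain, orthogonal to the eigenspace, with
\[
 a(\varphi,g)-\lambda\langle\varphi,g\rangle=\varphi(v)\qquad\text{for all $\varphi$ in the form domain}.
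\]
Extend $f$ to a smooth family of eigenfunctions by means of the eigenprojection. All of them vanish at $v$, so for every tangent vector
\[
 0=\dot f(v)=a(\dot f,g)-\lambda\langle\dot f,g\rangle=\int(\dot\lambda-\dot q)fg=-\int\dot qfg .
\]
By $(*)$, $g$ vanishes on $T$. It is thus a Dirichlet eigenfunction on $E\setminus T$ with eigenvalue $\lambda$, a contradiction.
\end{proof}

\section{An explicit classification for typical edge lengths}\label{sec:typical}

We now fix the combinatorial graph and vary $\ell$. Vertices of degree two with natural conditions have no effect on the operator, and we exclude them.

\begin{assumption}\label{ass:typical}
$\mG$ is a finite connected graph without vertices of degree two, and $V_0$ is a set of leaves.
\end{assumption}

\begin{definition}\label{def:elementary}
A non-empty set $S\subset E$ is \emph{admissible} if every vertex of degree one in $S$ is a leaf of $\mG$. The \emph{pieces} of $S$ are the closures of the connected components of $S\setminus\partial S$. An admissible set is \emph{elementary} if one of the following holds:
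\begin{enumerate}[(a)]
\item $S=E$;
\item $\partial S$ is a single vertex and $S$ has at most two pieces;
\item $S$ consists of two loops;
\item $S$ is a digon, or consists of two digons with exactly one common vertex, which has degree four in $\mG$.
\end{enumerate}
\end{definition}

Let $\mathfrak A(\ell)$ be the collection of all sets $\acc\{\nu_n/n\}$ which arise, for the lengths $\ell$, from some real $q\in L^1(\Graph)$, some $\alpha$ and some eigenbasis.

\begin{theorem}\label{thm:typical}
Under Assumption~\ref{ass:typical} the following assertions hold.
\begin{enumerate}
\item For every $\ell$ we have
\[
 \mathfrak A(\ell)\subset\Big\{\mathcal A:\ 1\in\mathcal A\subset\{|S|/|\Graph|:S\text{ is admissible}\}\Big\},
\]
with equality for all $\ell$ in a residual subset of $\R_+^E$.
\item For Lebesgue almost every $\ell\in\R_+^E$ we have
\[
 \mathfrak A(\ell)=\Big\{\mathcal A:\ 1\in\mathcal A\subset\{|S|/|\Graph|:S\text{ is elementary}\}\Big\}.
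\]
\end{enumerate}
In both equalities, every $\mathcal A$ is attained with $\alpha=0$ and a non-negative, edgewise continuous potential of arbitrarily small supremum norm.
\end{theorem}

The potentials in the last sentence belong to the class considered in \cite{HKMP}. The necessity of admissibility in (1) is a familiar observation, cf.\ \cite[Section~4]{CdV15}; the point of (1) is that there is no further combinatorial obstruction.

\begin{corollary}\label{cor:limit}
Under Assumption~\ref{ass:typical}, the following are equivalent for almost every $\ell$.
\begin{enumerate}
\item $\nu_n/n\to1$ for all real $q\in L^1(\Graph)$, all $\alpha$ and all eigenbases.
\item $\nu_n=n+O(1)$ for all real $q\in L^1(\Graph)$, all $\alpha$ and all eigenbases.
\item $\mG$ has no loops, no parallel edges and no cut vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:typical} and Lemma~\ref{lem:count}, each of (1) and (2) says that $E$ is the only elementary set. This follows from (3). Conversely, loops and digons are elementary and differ from $E$. At a cut vertex with at least three branches, the union of two branches is elementary. At a cut vertex with two branches, one of them has at least two ends there, and it is elementary.
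\end{proof}

\begin{example}
On a star with $m\ge3$ edges, \eqref{eq:HKMP} allows $2^m-1$ values. For Baire generic lengths exactly $2^m-m-1$ of them can occur, and for almost all lengths exactly $\binom m2+1$. On the complete graph with $m\ge4$ vertices, almost all lengths force $\nu_n/n\to1$, whatever the potential. For Baire generic lengths on the same graph, a single arbitrarily small potential makes the relative length of every cycle an accumulation point.
\end{example}

The proof of the theorem requires three lemmata. We put
\[
 N_S(\eps)=\{\theta\in\T^E:\Delta_S(\theta)<\eps\},\qquad Z_S=\{\theta\in\T^E:\Delta_S(\theta)=0\}.
\]

\begin{lemma}\label{lem:admissible}
If $S\neq E$ is admissible, then $Z_S\ne\emptyset$.
\end{lemma}

\begin{lemma}\label{lem:elementary}
If $S\ne E$ is elementary, then $\liminf_{k\to\infty}k\Delta_S(k\ell)=0$ for almost every $\ell$.
\end{lemma}

\begin{lemma}\label{lem:measure}
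If $S$ is admissible but not elementary, then $\vol N_S(\eps)=O(\eps^{2+\delta})$ for some $\delta>0$.
\end{lemma}

The first two are proved in Subsection~\ref{sec:proofs4}, and the third in Appendix~\ref{app:measure}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We determine $\mathcal R(\ell,\alpha,c)$ and apply Theorem~\ref{thm:general}, which also shows that $E$ is always resonant. Adding a constant makes the resulting potentials non-negative without changing the eigenfunctions.

(1) Suppose that a trace has support $S$, and that a vertex $v$ which is not a leaf carries exactly one end $h$ of $S$. Then $x_v=0$, and the vertex condition gives $y_h=0$, which is impossible. So resonant sets are admissible. If $S\neq E$ is admissible, pick $\theta\in Z_S$. For each $j$, the set of $\ell$ such that $\dist(k\ell,\theta)<1/(jk)$ for some $k>j$ is open and dense. On the intersection of these sets, $S\in\mathcal R(\ell,0,0)$.

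(2) By Lemma~\ref{lem:elementary}, for almost every $\ell$ all elementary sets belong to $\mathcal R(\ell,0,0)$. Now suppose that $S\in\mathcal R(\ell,\alpha,c)$ for some $\alpha$ and $c$. Subtracting $\alpha_vx_v/k$ from one $y_h$ at each vertex $v\notin V_0$ removes the couplings, at the cost of a relative error $O(1/k)$. Hence $\liminf k\Delta_S(k\ell)<\infty$. Every large $k$ is within $1/k$ of some $\sqrt m$ with $m$ an integer. So there is an integer $C$ such that $\sqrt m\,\ell\in N_S(C/\sqrt m)$ for infinitely many $m$.

If $S$ is not elementary, Lemma~\ref{lem:measure} shows that, for given $m$ and $C$, the vectors $\ell$ in a bounded set with this property have measure $O(m^{-1-\delta/2})$. By the Borel--Cantelli lemma, $\ell$ lies in a null set which depends only on $S$.
\end{proof}

\subsection{Proofs of the lemmata}\label{sec:proofs4}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
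We may assume that $S$ is connected. It suffices to find non-zero numbers $y_h$ on $S$, with $|y_h|=|y_{h'}|$, which sum to zero at each vertex other than a leaf. We then put $x=0$, and at leaves outside $V_0$ we interchange $x_v$ and $y_h$. The resulting trace has $|F_h|=|F_{h'}|$, so its defect vanishes at some $\theta$.

If $S$ has no bridge, take a generic combination of the circulations around its cycles. Otherwise fix a bridge and a spanning tree. Place a source at each leaf and at the midpoint of each edge outside the tree; a source of the second kind sends half of its output to either end. Strengths with sum zero determine a flow on the tree. Each side of the bridge contains a whole source, so there are at least two sources and no strength vanishes identically.

The flow through a tree edge $e$ is a linear form in the strengths. Its coefficients lie in $\{0,\frac12,1\}$ and are the fractions delivered to one side of $e$. Both sides contain a leaf of the tree and thus receive part of a source, so the coefficients are neither all $0$ nor all $1$. They are not all $\frac12$, because a side of the bridge not containing $e$ contains a whole source. The form is therefore non-trivial on strengths with sum zero, and a generic choice of strengths gives a nowhere vanishing flow.
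\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elementary}]
Suppose first that $Z_S$ contains a submanifold of codimension two. After relabelling the edges, it contains a graph $\{(\gamma(\theta'),\theta'):\theta'\in U\}$, where $\gamma$ is continuous and $U$ is an open box in all coordinates but the first two. Write $\ell=(\ell_1,\ell_2,\ell')$. If the entries of $\ell'$ are rationally independent, then $\{k\geq 1:k\ell'\in U\}$ has positive density. Since $\Delta_S\le\dist(\cdot,Z_S)$, the claim follows from Proposition~\ref{prop:target} and Fubini's theorem. We shall find such a submanifold in all cases but one.

By \eqref{eq:edge}, for a loop, two loops or a digon it suffices that $\theta_e=0$ on $S$. For two digons it suffices that $\sin\theta_e\ne0$ on $S$ and that the two phases on each digon sum to zero; here $x=1$ at the common vertex.

Now let $\partial S=\{v\}$. On a piece of $S$, regard $\theta$ as a vector of positive lengths, and impose a Dirichlet condition at $v$. The lowest eigenvalue $\mu(\theta)$ of the Laplacian is simple and homogeneous of degree $-2$. It depends analytically on $\theta$, as does the ground state \cite[Section~3.1]{BK13}. Thus $\{\mu=1\}$ is a connected analytic hypersurface. The ground state is positive away from the Dirichlet points and has positive derivatives at $v$. If $S$ has two pieces, a suitable combination of the two ground states satisfies the Kirchhoff condition at $v$. So $Z_S$ contains the product of the two hypersurfaces.

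It remains to treat a single piece which is not a loop. Let $e_1,\dots,e_d$, $d\ge2$, be its edges at $v$, and let $y_1,\dots,y_d>0$ be the derivatives of the ground state there. Adding $\pi$ to $\theta_{e_j}$ reverses the sign of $y_j$ and leaves the rest of the trace unchanged. It is therefore enough to find signs $\sigma_j$ such that $\sum\sigma_jy_j$ takes both signs on $\{\mu=1\}$. Its zero set is then an analytic set which separates $\{\mu=1\}$, and so contains a hypersurface of it.

Let $S^\circ$ be obtained from $S$ by splitting $v$ into $d$ leaves. Let $e^*\ne e_j$ be an edge of $S^\circ$ which is pendant or lies on a cycle. Give $e^*$ length $1$. Give length $t$ to the edges other than $e^*$ and $e_j$ which have a Dirichlet end, and length $t^2$ to all remaining edges. Normalise the ground state by $\max f=1$. We claim that, as $t\to0$,
\begin{equation}\label{eq:flux}
 y_i\ge1-O(t)\ \text{ if }e_i\in\{e_j,e^*\},\qquad y_i=O(t)\ \text{ otherwise}.
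\end{equation}
We have $\mu\le\pi^2$, and integrating $-f''=\mu f$ over superlevel sets gives $f'=O(1)$. Hence $f=O(t^2)$ at all vertices other than leaves, and $f'=O(t)$ on the edges of length $t$. The maximum is attained on $e^*$. By concavity, the derivative is at least $1-O(t)$ at each end of $e^*$ which is not a Neumann leaf. Integrating $-f''\ge0$ over $S^\circ\setminus e^*$ now gives $y_j\ge1-O(t)$, and \eqref{eq:flux} follows. Rescaling to $\mu=1$ does not change the ratios of the $y_i$.

If $e^*$ can be chosen different from all $e_i$, then \eqref{eq:flux} with $j=1,2$ shows that $y_1-y_2-\dots-y_d$ takes both signs. If $d\ge4$, the choices $(e^*,e_j)=(e_1,e_2)$ and $(e_3,e_4)$ do the same for $y_1+y_2-y_3-\dots-y_d$. Otherwise $S^\circ$ is a tree with $d\le3$ leaves, more than one edge and no vertex of degree two. Then $S$ consists of three edges joining $v$ to a vertex $w$.

In this last case we use Khintchine's theorem \cite[Chapter~VII]{Cas57}: for almost every $\xi\in\R^2$ one has $\liminf m^{1/2}\dist(m\xi,\Z^2)=0$ as the integer $m$ tends to infinity. Applied to $(\ell_1/\ell_3,\ell_2/\ell_3)$, it yields for almost every $\ell$ a sequence of triples of distinct points $2\pi m_j/\ell_j\to\infty$, with $m_j\in\Z$ and mutual distances $o(m_3^{-1/2})$. Between two neighbouring points of a triple there is a zero $k$ of $\sum_j\cot k\ell_j$, and there $\theta_j=k\ell_j$ is $o(k^{-1/2})$ modulo $2\pi$. Put $x_w=1$ and $x_v=0$, and on $e_j$ put $y_h=-\cot\theta_j$ at $w$ and $y_{h'}=\cot\theta_j$ at $v$. This is a trace with support $S$. Equations \eqref{eq:edge} would hold with $y_{h'}=\csc\theta_j$, so the defect is $\max_j|\sec\theta_j-1|=o(1/k)$.
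\end{proof}

\appendix

\section{The measure of the set of almost resonant phases}\label{app:measure}

Here we prove Lemma~\ref{lem:measure}. The constants in $\lesssim$ and $\asymp$ are independent of $\eps$, which is small. We start with a standard spectral averaging estimate.

\begin{lemma}\label{lem:wegner}
On any finite graph, fix couplings $\beta^0$. The set of $\theta$ at which some trace with full support and couplings $\beta$ has defect at most $\eps$, where $\arctan\beta_v$ is within $\eps$ of $\arctan\beta^0_v$ modulo $\pi$ for all $v$, has measure $O(\eps)$, uniformly in $\beta^0$.
\end{lemma}

\begin{proof}
At a vertex $v$ of degree $d$ we have $\overline{F_h}=\frac2{d-i\beta_v}\sum_{g\text{ at }v}F_g-F_h$. Thus $(\overline{F_{h'}})_h=\Sigma(\beta)F$, where the matrix $\Sigma(\beta)$ is unitary and Lipschitz in the angles $\arctan\beta_v$. For $\theta$ as in the statement, the unitary matrix $\operatorname{diag}(e^{-i\theta_e})\Sigma(\beta^0)$ has an eigenvalue within $O(\eps)$ of $1$. Adding $t$ to all phases rotates its eigenvalues by $-t$, and averaging over $t$ gives the bound.
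\end{proof}

For a graph $H$ and a set $B$ of its vertices, let $N(H,B,\eps)$ be the set of phases at which some trace on $H$ with zero couplings, full support and $x|_B=0$ has defect less than $\eps$.

\begin{proposition}\label{prop:core}
Let $H$ be connected and without loops, and let $B\ne\emptyset$ contain all its vertices of degree two.
\begin{enumerate}
\item $\vol N(H,B,\eps)\lesssim\eps^{5/4}$.
\item Suppose that $H$ arises from a graph $H_0$, having at least one edge, by attaching at most one pendant edge to each vertex. Suppose also that every edge of $H_0$ lies on a simple path in $H_0$ between two distinct vertices of $B$. Then $\vol N(H,B,\eps)\lesssim\eps^{2+\delta}$ for some $\delta>0$, unless $H$ is a digon or consists of two digons whose only common vertex is not in $B$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
We claim that, for connected admissible $S\ne E$, the measure of $N_S(\eps)$ is
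\begin{enumerate}[(i)]
\item $O(\eps^r)$ if $S$ has $r$ pieces;
\item $O(\eps^{5/4})$ if $S$ is not a loop;
\item $O(\eps^{2+\delta})$ if $\#\partial S\ge2$ and $S$ is not as in Definition~\ref{def:elementary}(d).
\end{enumerate}
For connected $S$ the lemma follows from (i) and (iii). For disconnected $S$ the bounds for the components multiply, and it follows from (i) and (ii).

For (i), apply Lemma~\ref{lem:wegner} to each piece, with $\beta=\infty$ on $\partial S$. For (ii) and (iii) we define a connected loopless subgraph $H_0\subset S$. If $\#\partial S\ge2$, join a new vertex to all of $\partial S$, take the block (the maximal $2$-connected subgraph) containing it, and delete the new vertex again. Every edge of this graph $H_0$ lies on a simple path between two vertices of $\partial S$. If $\partial S=\{v\}$, we may assume by (i) that $S$ has one piece, and we let $H_0$ be the block of $S$ containing $v$. In both cases the vertices of $H_0$ outside $\partial S$ have degree at least two in $H_0$. The other edges of $S$ split into non-empty sets $D_w$, indexed by a set $C$ of vertices of $H_0$, such that $D_w$ meets the rest of $S$ only at $w$.

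Take a trace with support $S$ and defect less than $\eps$. Let $Y_w$ be the sum of the $y_h$ over the ends of $D_w$ at $w$, and let $C_0=\{w\in C:x_w=Y_w=0\}$. For $w\in C_0$ we delete $D_w$; by Lemma~\ref{lem:wegner}, its phases lie in a fixed set of measure $O(\eps)$. For $w\in C\setminus C_0$ we replace $D_w$ by one pendant edge with $y_h=Y_w$ at $w$ and a natural condition at its leaf. This edge has defect zero at a phase $\phi_w$ with $\tan\phi_w=Y_w/x_w$. Once $\phi_w$ is confined to an interval of length $\eps$, Lemma~\ref{lem:wegner} confines the phases on $D_w$ to a set of measure $O(\eps)$. Summing over a partition of $\T$ into such intervals, we get
\[
 \vol N_S(\eps)\lesssim\sum_{C_0\subset C}\eps^{\#C_0}\vol N(H_{C\setminus C_0},\partial S\cup C_0,2\eps),
\]
where $H_{C'}$ is $H_0$ with a pendant edge at each vertex of $C'$. By Assumption~\ref{ass:typical}, Proposition~\ref{prop:core}(1) applies to every term. This proves (ii), and bounds the terms with $C_0\neq\emptyset$ by $O(\eps^{9/4})$. Proposition~\ref{prop:core}(2), applied to the remaining term, proves (iii).
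\end{proof}

\subsection{Reduction to an integral over the amplitudes}

We turn to Proposition~\ref{prop:core}. A \emph{bundle} is the set of all edges between two adjacent vertices $v,w$. We write $Y_{vw}$ for the sum of the $y_h$ over its ends at $v$. Normalise the traces in the definition of $N(H,B,\eps)$ by $\max|F_h|=1$. We sort them into classes according to the dyadic sizes
\begin{equation}\label{eq:sizes}
 A_e\asymp|F_h|+\eps\quad(h\text{ an end of }e),\qquad X_v\asymp|x_v|+\eps,\qquad Z_{vw}\asymp|Y_{vw}|+\eps .
\end{equation}
The number of classes is at most a power of $\log(1/\eps)$. Fix a class and let $N$ be the corresponding set of phases. Put $M_v=\max_{e\ni v}A_e$. Put $m_v=\eps$ for $v\in B$ and $m_v=\min_{e\ni v}A_e$ otherwise, and let $\rho_v=m_v/M_v\lesssim1$.

The data $p=(x,y_1,\dots,y_d)$ with $\sum y_j=0$ at a vertex $v$ of degree $d$ form a $d$-dimensional space. Let $\Omega_v$ be the subset on which the relations \eqref{eq:sizes} at $v$ hold with a large constant $C$. For $a=(a_e)_{e\ni v}\in\R^d$ define
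\[
 g_v(a)=\eps^{-d}\prod_{e\ni v}A_e^{-1/2}\cdot\vol\big\{p\in\Omega_v:\ \big||F_j(p)|-a_j\big|\le C\eps\text{ for all }j\big\}.
\]
We claim that
\begin{equation}\label{eq:integral}
 \vol N\lesssim\eps\int\prod_vg_v\,da\le\eps\prod_v\|g_v\|_2 .
\end{equation}
Let $H$ have $n$ edges, so that the traces form a space of dimension $2n$. We estimate in two ways the measure of the set of pairs $(\theta,p)$ with $p\in\prod\Omega_v$ and $|\overline{F_{h'}}-e^{i\theta_e}F_h|\le C\eps$ on all edges. If $\theta\in N$ comes from the trace $p_0$, then every $p$ within $\eps$ of the segment $[p_0,2p_0]$ qualifies. The measure is thus $\gtrsim\eps^{2n-1}\vol N$. For fixed $p$, the admissible values of $\theta_e$ have measure $\lesssim\eps/A_e$, and there are none unless $||F_h|-|F_{h'}||\le C\eps$. Their measure is therefore at most a constant times $A_e^{-1}$ times the measure of the set of $a_e$ within $C\eps$ of both $|F_h|$ and $|F_{h'}|$. Integration in $p$ gives the first inequality in \eqref{eq:integral}. The second is Finner's inequality \cite{Fin92}: if each variable occurs in exactly two factors, the integral of a product is at most the product of the $L^2$-norms.

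\begin{lemma}\label{lem:vertex}
For every $C$ and every $\delta>0$ we have $\|g_v\|_2^2\lesssim\eps^{-\delta}\rho_v$.
\end{lemma}

\begin{proof}
The function $g_v$ is supported where $|a_e|\lesssim A_e$. If $v\in B$, then $x=O(\eps)$ and $y_j=\pm a_j+O(\eps)$. So $g_v\lesssim\prod A_e^{-1/2}$, and on the support of $g_v$ we have $|\sum\pm a_j|\lesssim\eps$ for some choice of signs. This set has measure $\lesssim\rho_v\prod A_e$, as required. If $v\notin B$ is a leaf, then $g_v\lesssim A_e^{-1/2}$ and $\rho_v=1$.

Now let $v\notin B$ and $d\ge3$. Up to a constant, the Jacobian of $p\mapsto(|F_j|)_j$ is $J/\prod|F_j|$, where
\[
 J=x\,y_1\cdots y_d\,R(y),\qquad R(y)=\sum_j1/y_j .
\]
We first show that
\begin{equation}\label{eq:J}
 \int_{\Omega_v}|J|^{-s}\lesssim\rho_v^s\qquad(0<s<1).
\end{equation}
The integral in $x$ is bounded. Consider a dyadic region $t_j\le|y_j|<2t_j$, labelled so that $t_1\ge\dots\ge t_d$, and use $y_2,\dots,y_d$ as coordinates. On this region
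\[
 \int|R|^{-s}\lesssim t_2\cdots t_d\cdot t_d^{s}.
\]
If $t_1\ge4t_d$, this holds because $|\partial R/\partial y_d|\gtrsim t_d^{-2}$. Otherwise, by scaling, it amounts to the local integrability of $|R|^{-s}$ on the set $\{\sum y_j=0,\ \prod y_j\ne0\}$. This is clear at regular points of $R$. At a critical point all $|y_j|$ are equal, so $d$ is even, and the Hessian has rank at least $d-2\ge2$. By the Morse lemma with parameters, $R=\pm z_1^2\pm z_2^2+r(z_3,\dots,z_{d-1})$ in local coordinates, and integrability follows.

The region thus contributes $\lesssim(t_d/t_1)^s(t_2\cdots t_d)^{1-s}$ to \eqref{eq:J}. If it meets $\Omega_v$, then $t_1\asymp t_2\lesssim1$ and $t_d/t_1\lesssim\rho_v$. The last inequality is trivial unless $\rho_v$ is small, and then it follows from $|x|,t_d\lesssim m_v$ and $t_1\gtrsim M_v$. Summation proves \eqref{eq:J}.

Let $\varrho$ be the density of the image of Lebesgue measure on $\Omega_v$ under $p\mapsto(|F_j|)_j$. By B\'ezout's theorem a point has at most $2^d$ non-critical preimages, so \eqref{eq:J} gives $\int\varrho^{1+s}\lesssim(\rho_v\prod A_e)^s$. The function $g_v\prod A_e^{1/2}$ is a constant times a local average of $\varrho$, and it is $O(\eps^{-d})$. Hence
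\[
 \|g_v\|_2^2\lesssim\eps^{-d(1-s)}\Big(\prod A_e\Big)^{s-1}\rho_v^s\lesssim\eps^{-(2d+1)(1-s)}\rho_v .
\]
It remains to take $s$ close to $1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}

Adjacent vertices $v,w$ satisfy $m_v\lesssim M_w$. So along a simple path from an endpoint of an edge with $A_e\asymp1$ to $B$ we have $\prod\rho_v\lesssim\eps$. By \eqref{eq:integral} and Lemma~\ref{lem:vertex}, $\vol N\lesssim\eps^{3/2-\delta}$ for every $\delta>0$. This proves (1).

In the situation of (2), the value $|F_h|$ on an attached pendant edge is at most the sum of the other values $|F_g|$ at the same vertex. Some edge of $H_0$ therefore has $A_e\asymp1$. Let $P_0$ be its bundle, and let $\Gamma$ be a simple path through this edge between distinct vertices $u_1,u_2\in B$. We regard $\Gamma$ as a sequence of bundles. Its two halves have no vertex in common, so
\begin{equation}\label{eq:two}
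 \prod_v\rho_v\lesssim\eps^2 .
\end{equation}
This only gives the exponent $2$, and we have to examine the borderline case.

Suppose that the bound in (2) fails. Then there are a sequence $\eps\to0$ and classes with
\begin{equation}\label{eq:contra}
 \vol N\ge\eps^{2+o(1)} .
\end{equation}
Pass to a subsequence along which $\Gamma$ and $P_0$ are fixed and each size in \eqref{eq:sizes} is of the form $\eps^{\gamma+o(1)}$. We write $a\lessapprox b$ for $a\le\eps^{-o(1)}b$, and $a\approx b$ if $a\lessapprox b\lessapprox a$. We write $a\ll b$ if $a\le\eps^\gamma b$ for some fixed $\gamma>0$. For a bundle $P$ put $A_P=\max_{e\in P}A_e$.

\smallskip
\emph{Step 1: $Z_{vw}\lessapprox X_v$ for all adjacent $v,w$.} Suppose that $Z_{vw}\gg X_v$, and let $P$ be the bundle between $v$ and $w$. On the support of $g_v$ there are signs $\sigma_e$ with
\[
 \Big|\sum_{e\ni v}\sigma_ea_e\Big|\lesssim X_v,\qquad\Big|\sum_{e\in P}\sigma_ea_e\Big|\gtrsim Z_{vw}.
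\]
Fix the variables of $g_v$ outside $P$. These inequalities confine $a_P=(a_e)_{e\in P}$ to a set $W$ such that, for every vector $b$, the set $\{t\in[1,2]:b/t\in W\}$ has measure $\lesssim X_v/Z_{vw}$. For $t\in[1,2]$ we have $g_w(a)\lesssim\tilde g_w(ta)$, where $\tilde g_w$ is defined with a larger constant $C$. Averaging over $t$ gives
\[
 \int_{a_P\in W}g_w^2\,da\lesssim\frac{X_v}{Z_{vw}}\|\tilde g_w\|_2^2 .
\]
By the Cauchy--Schwarz inequality, $g=\int g_vg_w\,da_P$ satisfies
\[
 \|g\|_2^2\lesssim\frac{X_v}{Z_{vw}}\|g_v\|_2^2\|\tilde g_w\|_2^2 .
\]
Apply Finner's inequality in \eqref{eq:integral} with the single factor $g$ in place of $g_v$ and $g_w$. By Lemma~\ref{lem:vertex} and \eqref{eq:two} we get $\vol N\ll\eps^2$, contrary to \eqref{eq:contra}.

\smallskip
\emph{Step 2: the phases on the bundle $P$ between $v$ and $w$ lie in a set of measure $\lessapprox c_P:=X_vX_w/A_P^2$.} Note that $c_P\lesssim1$. We may assume that $X_w\lessapprox X_v$, and also that $X_w\ll A_P$, since otherwise $c_P\approx1$. Denote by $y_j$ the data of $P$ at $w$. By Step 1, at least two of them, say $y_1$ and $y_2$, have modulus $\approx A_P$. By \eqref{eq:edge},
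\begin{equation}\label{eq:bundle}
 y_j\sin\theta_j=x_v-x_w\cos\theta_j+O(\eps A_P).
\end{equation}
Put $\tau=X_v/A_P$. Then $|\sin\theta_1|,|\sin\theta_2|\lessapprox\tau$, which proves the claim if $X_w\approx X_v$.

Otherwise $\eta:=X_w/X_v\ll1$ and $y_j=x_v(1+O(\eta))\csc\theta_j$. So $|\sin\theta_1|\approx\tau$, and Step 1 gives
\begin{equation}\label{eq:csc}
 \Big|\sum_{j\in P}\csc\theta_j\Big|\lessapprox\eta/\tau .
\end{equation}
If $\tau\ll1$, the derivative of $\csc$ at $\theta_1$ has modulus $\approx\tau^{-2}$. Given the other phases, $\theta_1$ then lies in a set of measure $\lessapprox\eta\tau$. Together with the restriction on $\theta_2$, this gives $\eta\tau^2=c_P$. If $\tau\approx1$, we use that the distribution of $\csc\theta$ has a density in $L^r$ for all $1\le r<2$. By Young's inequality, a sum of at least two independent copies has a density in $L^r$ for all $1\le r<\infty$. So \eqref{eq:csc} defines a set of measure $\lessapprox\eta\approx c_P$.

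\smallskip
\emph{Step 3: each of $u_1,u_2$ is incident to only one bundle.} For a bundle $P\ne P_0$ on $\Gamma$, let $a(P)$ be its vertex nearer to $P_0$. By telescoping,
\[
 \prod_{P\in\Gamma}c_P\asymp\eps^2\prod_{P\in\Gamma\setminus\{P_0\}}\big(X_{a(P)}/A_P\big)^2 .
\]
Step 2 and \eqref{eq:contra} therefore force $A_P\approx X_{a(P)}$ for these bundles. They also force $c_P\approx1$, that is, $A_P\approx X_v\approx X_w$, for all bundles outside $\Gamma$.

Call a vertex \emph{low} if $X_v\approx\eps$, and a bundle \emph{low} if $A_P\approx\eps$. The vertices in $B$ and the vertices of low bundles are low. Let $u_i'$ be the first low vertex on the half of $\Gamma$ leading from $P_0$ to $u_i$. By the previous paragraph, all bundles of $\Gamma$ between $u_i'$ and $u_i$ are low. Moreover, $u_i'$ is incident to exactly one bundle $P_i$ which is not low, and every other low vertex is incident to low bundles only.

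Suppose that the union $H'$ of the low bundles is non-empty. Consider the following square linear system for the data on $H'$: the equations \eqref{eq:edge} on each edge, the Kirchhoff condition at each vertex other than $u_1',u_2'$, and $x_{u_i}=0$ for those $i$ with $u_i'\in H'$. The restriction of our trace to $H'$ is non-zero and solves this system with relative error $O(\eps)$. So the determinant $D$ of the system, a trigonometric polynomial in the phases of $H'$, is $O(\eps)$ on $N$.

This polynomial is not identically zero. To see this, take imaginary phases $\theta_e=is_e$ with $s_e>0$, and eliminate $y_h=x_w\csc\theta_e-x_v\cot\theta_e$. Keep $s_e=1$ on one edge of each bundle of $\Gamma$ between $u_i'$ and $u_i$, and let $s_e\to\infty$ on all other edges, where $\csc\theta_e\to0$ and $\cot\theta_e\to-i$. The limiting matrix is block diagonal. It has a non-zero entry for each vertex off the two paths, and a triangular block with non-zero diagonal for each path. So it is invertible.

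Consequently $\{|D|\lesssim\eps\}$ has measure $\ll1$. Since low bundles have $c_P\approx1$, Step 2 applied to the other bundles gives $\vol N\ll\eps^2$, a contradiction. Thus there are no low bundles, $u_i=u_i'$, and $P_i$ is the only bundle at $u_i$.

\smallskip
\emph{Step 4: conclusion.} By the Kirchhoff condition at $u_i$, the bundle $P_i$ has at least two edges. If $P_1=P_2$, then $H=P_1$ and $|\sin\theta_e|\le\eps$ on every edge. By \eqref{eq:contra}, $H$ is a digon.

Otherwise the second vertex $w_i$ of $P_i$ is not low. As $x_{u_i}$ and $Y_{u_iw_i}$ vanish exactly, the argument of Step 2 applies to $P_i$ with $\eps A_{P_i}$ in place of $X_{u_i}$; see \eqref{eq:bundle}. It confines the phases on $P_i$ to a set of measure $\lessapprox\eps X_{w_i}/A_{P_i}$. By \eqref{eq:contra} we have $X_{w_i}\approx A_{P_i}$, and so $|\sin\theta_e|\approx1$ on $P_i$. Now \eqref{eq:edge} gives
\[
 \Big|\sum_{e\in P_i}\csc\theta_e\Big|\lessapprox\eps,\qquad\Big|\frac{Y_{w_iu_i}}{x_{w_i}}+\sum_{e\in P_i}\cot\theta_e\Big|\lessapprox\eps .
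\]
Suppose that $H$ has edges outside $P_1\cup P_2$. They carry a trace whose couplings are determined, up to $\eps^{1-o(1)}$, by the phases on $P_1\cup P_2$. Lemma~\ref{lem:wegner} then gives $\vol N\lessapprox\eps^3$, which is impossible. Hence $H=P_1\cup P_2$ and $w_1=w_2\notin B$, and $|\sum_{e\in H}\cot\theta_e|\lessapprox\eps$.

Finally, suppose that $P_1$, say, has at least three edges, and fix the phases on $P_2$. Then the pair $(\sum_{P_1}\csc\theta_e,\sum_{P_1}\cot\theta_e)$ is determined up to $\eps^{1-o(1)}$. As a function of two phases $\theta_i,\theta_j$, this pair has Jacobian of modulus at least $|\cos\theta_i-\cos\theta_j|$, and each value has boundedly many non-critical preimages. So the part where some such difference exceeds $\kappa$ has measure $\lessapprox\eps^2/\kappa$. On the remaining part three cosines are within $\kappa$ of each other, and this has measure $\lesssim\kappa^{3/2}\log(1/\kappa)$. Taking $\kappa=\eps^{4/5}$ and integrating over the phases on $P_2$ gives $\vol N\lessapprox\eps^{11/5}$, again contrary to \eqref{eq:contra}. Both bundles are therefore digons. \qed

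\section{Approximation of a moving target}\label{app:target}

The following proposition is a continuous-time relative of the moving target problem studied in \cite{MR25}. Its proof combines the classical second moment method with the density argument of Cassels \cite{Cas50}. We write $\|\cdot\|$ for the distance to the integer lattice in the maximum norm.

\begin{proposition}\label{prop:target}
Let $K\subset[1,\infty)$ be measurable with density $\kappa>0$, and let $\gamma:K\to\R^2$ be measurable. Then for almost every $\xi\in\R^2$,
\[
 \liminf_{K\ni k\to\infty}k\,\|k\xi-\gamma(k)\|=0 .
\]
\end{proposition}

\begin{proof}
Let $I$ be an axis-parallel square of side $1/R$, where $R\geq 1$, and put
\[
 I_k=\{\xi\in I:\|k\xi-\gamma(k)\|<R/k\}.
\]
Below, $k$ is large in terms of $R$, and the implicit constants are absolute. We have $\vol I_k\asymp k^{-2}$.

Let $k'=xk$ with $X\le x\le2X$, where $X\geq 1$ is a power of two. Put $L=2k/R$ and $\rho=8RX/k$, so that $L\rho=16X$. In each coordinate, $I_k$ and $I_{k'}$ are unions of intervals indexed by integers. If two pairs of these intervals both intersect, the difference $(a,b)$ of the pairs of indices satisfies $|a|\le L$ and $|ax-b|\le\rho$. Writing $n(x)$ for the number of such integer points, we obtain
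\[
 \vol(I_k\cap I_{k'})\lesssim n(x)^2R^2(k')^{-4}.
\]
If $\rho\ge\frac12$, then $n(x)\lesssim X$. If $\rho<\frac12$ and $1\le a\le a'$, the set $\{x\in[0,1]:\|ax\|,\|a'x\|\le\rho\}$ consists of $O(\rho a'+\gcd(a,a'))$ intervals of length at most $2\rho/a'$. Since $\sum_{a\le a'\le L}\gcd(a,a')/a'\lesssim L\log L$, in both cases
\[
 \int_X^{2X}n(x)^2\,dx\lesssim X^3+X^2\log k .
\]
For large $T$, the function $Y_T=\int_{K\cap[\sqrt T,T]}k\,\mathbf 1_{I_k}\,dk$ therefore satisfies
\[
 \int_IY_T\gtrsim\kappa\log T,\qquad\int_IY_T^2\lesssim R^2\int_{\sqrt T}^T\frac{dk}k\int_1^T\frac{n(x)^2}{x^3}\,dx\lesssim R^2\log^2T .
\]
By the Cauchy--Schwarz inequality, $\vol\{Y_T>0\}\gtrsim\kappa^2\vol I$. Letting $T\to\infty$, we see that the set $W$ on which the lower limit in the statement is finite fills a fixed proportion of every small square. By Lebesgue's density theorem, $W$ has full measure.

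For $\eta>0$ and $k_0\geq1$, let $U$ be the open set of all $\xi$ such that $k\|k\xi-\gamma(k)\|<\eta$ for some $k\ge k_0$ in $K$. If $\xi\in W$, then for arbitrarily large $k$ the set $U$ contains a square of side $2\eta/k^2$ at distance $O_\xi(k^{-2})$ from $\xi$. So no point of $W$ is a density point of the complement of $U$, and $U$ has full measure. Intersecting over countably many $\eta$ and $k_0$ completes the proof.
\end{proof}

\end{document}
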